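\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Si}{\mathfrak S}
\newcommand{\ImS}{\mathscr S}
\newcommand{\W}{\mathcal W}
\newcommand{\n}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bg}{\boldsymbol g}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
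\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\SPer}{SPer}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of imaginary Schur-Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Muth proved that a Khovanov-Lauda-Rouquier algebra of untwisted affine type and a symmetric group generate each other's centralizers on imaginary tensor space, and that the resulting imaginary Schur algebra is Morita equivalent to a classical Schur algebra. We give a short proof of both results, for all untwisted affine types and all fields. The symmetric group action comes from one seminormal construction on the unfolded Dynkin diagram, with no diagram calculations and no computer. The centralizer is then determined directly, by realizing splits and merges of permutation modules and counting irreducible modules.
\end{abstract}

\maketitle

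\section{Introduction}

\subsection{Imaginary representations}
Fix a field $F$ of any characteristic and a Cartan matrix of untwisted affine type, with vertex set $I=\{0,1,\dots,l\}$, affine vertex $0$ and null root $\de$. Let $R_\al$ be the corresponding Khovanov-Lauda-Rouquier (KLR) algebras. Their irreducible modules are built from cuspidal modules, attached to the real roots, and imaginary modules, attached to the multiples of $\de$ \cite{Kcusp}. Kleshchev and Muth \cite{KM} described the imaginary ones by means of two dualities, which we reprove here.

Fix a \emph{color} $i\in I':=I\setminus\{0\}$. The \emph{minuscule module} $L=L_{\de,i}$ of \cite{Kcusp,KM} is the irreducible graded $R_\de$-module all of whose words begin with $0$ and end with $i$. Its existence, and its uniqueness up to degree shift, will come out of our arguments. The \emph{imaginary tensor space} is the induction product $M_n:=L^{\circ n}$, and the \emph{imaginary Schur algebra} $\ImS_n$ is the image of $R_{n\de}$ in $\End_F(M_n)$.

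\subsection{Imaginary Schur-Weyl and Howe dualities}
The next two statements are Theorems 3 and 4 of \cite{KM}. Endomorphisms of left modules act on the right.

\medskip\noindent
{\bf Theorem 1. (Imaginary Schur-Weyl Duality)}
{\em
\begin{enumerate}
\item[{\rm (i)}] The $\ImS_n$-module $M_n$ is projective.
\item[{\rm (ii)}] $\End_{R_{n\de}}(M_n)\cong F\Si_n$, concentrated in degree zero.
\item[{\rm (iii)}] $\End_{F\Si_n}(M_n)=\ImS_n$.
\end{enumerate}
}
\medskip

Let $X(h,n)$ be the set of $h$-tuples of non-negative integers with sum $n$, and let $S_{h,n}$ be the classical Schur algebra. With the sign of the $\Si_n$-action fixed as in \S\ref{SSGG}, put
\[
Z^\nu:=\{m\in M_n\mid mg=\sgn(g)m\text{ for all }g\in\Si_\nu\}\qquad(\nu=(n_1,\dots,n_h)\in X(h,n)).
\]
Since induction is exact, $Z^\nu$ is the product $Z^{(n_1)}\circ\dots\circ Z^{(n_h)}$ of \emph{imaginary divided powers}.

\medskip\noindent
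{\bf Theorem 2. (Imaginary Howe Duality)}
{\em Let $Z:=\bigoplus_{\nu\in X(h,n)}Z^\nu$.
\begin{enumerate}
\item[{\rm (i)}] Every $Z^\nu$ is a projective $\ImS_n$-module, and $Z$ is a projective generator if $h\geq n$.
\item[{\rm (ii)}] $\End_{\ImS_n}(Z)\cong S_{h,n}$, concentrated in degree zero.
\item[{\rm (iii)}] If $h\geq n$, then $\End_{S_{h,n}}(Z)=\ImS_n$, and $\ImS_n$ is Morita equivalent to $S_{h,n}$.
\end{enumerate}
}
\medskip

Theorem 1(ii) is Theorem~\ref{TEnd}, and Theorem 1(iii) is contained in Theorem~\ref{TDouble}. The remaining parts are formal consequences, drawn in \S\ref{SSProj}.

\subsection{Unfolding and the symmetric group action}
In \cite{KM} the action of $\Si_n$ is obtained by deforming $L$, dividing the R-matrix of Kang, Kashiwara and Kim \cite{KKK} by a scalar, and setting the deformation parameters to zero. The use of \cite{KKK} is credited there to McNamara; see also \cite{McN}. For symmetric Cartan matrices every module can be deformed. In types ${\tt B},{\tt C},{\tt F},{\tt G}$, the last chapter of \cite{KM} writes down the deformations one at a time and then computes the R-matrix to see that the division is possible. This takes long diagram calculations in types ${\tt B}$ and ${\tt C}$, and a computer in types ${\tt F}$ and ${\tt G}$. We know of no other proof in these types. For instance, the recent paper of Murata \cite{Mu} extends the dualities to arbitrary parameters in type ${\tt A}$, by reduction to a calculation in type ${\tt A}_1^{(1)}$, and appeals to \cite{KM} for the other types.

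We keep the R-matrix and remove both computations. Once the dots have non-zero eigenvalues, the deformed module has a seminormal basis, indexed by chains of roots in a simply-laced root system. The deformation of $L$ is a lattice in this module, and we never need a basis of the lattice. The normalized R-matrix is inverse to its opposite, and this rules out poles (Proposition~\ref{PRegular}).

The seminormal module combines the homogeneous representations of Kleshchev and Ram \cite{KR}, which describe $L$ in symmetric types \cite{Kcusp}, with Webster's observation \cite{W} that separating the eigenvalues of the dots unfolds the Dynkin diagram. Evseev and Mathas \cite{EM} use seminormal deformations in types ${\tt A}$ and ${\tt C}$, and the eigenvalues we use are already visible in the formulas of \cite{KM}. For the general notion of such a deformation, see \cite{KP}.

\subsection{Gelfand-Graev idempotents}
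Given the action, \cite{KM} follows the method of Brundan, Dipper and Kleshchev \cite{BDK}. It uses a projectivity criterion, Schur functors, imaginary symmetric and exterior powers, and the classification by cuspidal systems. Theorem 1(iii) comes last, through tilting modules and Ringel duality.

We prove Theorem 1(iii) first and need none of these tools. The Gelfand-Graev idempotents of \cite{KM} cut signed permutation modules out of $M_n$. All maps between such modules are generated by splits and merges. Each split or merge spans a one-dimensional space, so to find it in $\ImS_n$ it suffices to show that one piece of $\ImS_n$ is non-zero. A count based on the PBW theorem then shows that the idempotents generate $\ImS_n$ as an ideal.

The closest precedents are the following. Evseev and Kleshchev \cite{EK} study RoCK blocks by letting a Gelfand-Graev truncation act on permutation modules, exhibiting generators, and counting irreducible modules. Kleshchev \cite[Theorems A, E, G, H]{Ksuper} proves counterparts of the statements of our Section~\ref{SHowe} for quiver Hecke superalgebras. Generation by splits and merges is known \cite[\S4]{BEEO}; we include the short proof.

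\subsection{Example: type ${\tt G}_2^{(1)}$}
Let $2$ be the short vertex. It unfolds to three vertices $(2,\zeta)$ with $\zeta^3=1$, and the diagram becomes ${\tt D}_4^{(1)}$ with central vertex $1$. For $i=1$ the seminormal basis is indexed by the six sequences $(0,1,a,b,c,1)$, where $a,b,c$ are the three new vertices in any order. For $i=2$ it is indexed by the two sequences $(0,1,a,b,1,c)$ with $c=(2,1)$. Proposition~\ref{PRegular} says that the R-matrix is divisible by the eighth power of a binomial, where $8=1+4+1+1+1$ is the sum of the squares of the labels of ${\tt D}_4^{(1)}$. In \cite{KM} this divisibility is obtained by computer.

\subsection{Structure of the paper}
Section~\ref{SPrel} concerns permutation modules. Section~\ref{SKLR} states the general facts on KLR algebras that we quote, and bounds the number of irreducible modules of color $i$. The deformation of $L$ is built in Section~\ref{SMin} and the action of $\Si_n$ in Section~\ref{SAction}. Section~\ref{SHowe} completes the proofs. No result of \cite{KM} or \cite{Kcusp} is used.

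\section{Preliminaries}\label{SPrel}

\subsection{Permutation modules and Schur algebras}
We write $\nu\vDash n$ if $\nu$ is a sequence of positive integers with sum $n$. Elements of $X(h,n)$ give such sequences by deleting zeros. Let $\Per^\nu$ and $\SPer^\nu$ be the right $F\Si_n$-modules induced from the trivial and the sign representation of the Young subgroup $\Si_\nu$. Twisting by the sign interchanges them, so
\[
S_{h,n}:=\End_{F\Si_n}\Big(\bigoplus_{\nu\in X(h,n)}\Per^\nu\Big)\cong\End_{F\Si_n}\Big(\bigoplus_{\nu\in X(h,n)}\SPer^\nu\Big).
\]
The only fact we quote about this algebra is that $S_{n,n}$ has $p(n)$ irreducible modules, where $p(n)$ is the number of partitions of $n$ \cite[Chapter 4]{Ma}.

\subsection{Splits and merges}
Homomorphisms $f:\SPer^\la\to\SPer^\mu$ and $f':\SPer^{\la'}\to\SPer^{\mu'}$ induce a homomorphism $f\times f':\SPer^{\la\la'}\to\SPer^{\mu\mu'}$, where $\la\la'$ is the concatenation.

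\begin{Lemma}\label{LGen}
Under linear combinations, composition and $\times$, all homomorphisms between the modules $\SPer^\nu$ are generated by the identity maps and by any choice of non-zero homomorphisms $\SPer^{(a,b)}\to\SPer^{(a+b)}$ and $\SPer^{(a+b)}\to\SPer^{(a,b)}$ for all $a,b>0$.
\end{Lemma}
\begin{proof}
We may work with $\Per^\nu$, which has as a basis the ordered set partitions $X=(X_1,X_2,\dots)$ of $\{1,\dots,n\}$ with $|X_p|=\nu_p$. The chosen maps are non-zero multiples of the \emph{merge}, which unites two blocks, and of the \emph{split}, which sums over all ways of dividing a block into two of given sizes.

The space $\Hom_{F\Si_n}(\Per^\la,\Per^\mu)$ is spanned by the maps $\xi_C$, for matrices $C=(c_{pq})$, sending $X$ to the sum of all $Y$ with $|X_p\cap Y_q|=c_{pq}$. One obtains $\xi_C$ by splitting each $X_p$ into blocks of sizes $c_{p1},c_{p2},\dots$, reordering the blocks, and merging. So it suffices to generate the swaps $\Per^{(a,b)}\to\Per^{(b,a)}$, $(X_1,X_2)\mapsto(X_2,X_1)$. The composite $\Per^{(a,b)}\to\Per^{(a+b)}\to\Per^{(b,a)}$ of merge and split is the sum of the $\xi_C$ with
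\[
C=\begin{pmatrix}k&a-k\\ b-k&k\end{pmatrix}\qquad(0\leq k\leq\min(a,b)).
\]
The term $k=0$ is the swap. Each other term needs only a swap of blocks of sizes $a-k$ and $b-k$, and we conclude by induction on $a+b$.
\end{proof}

\section{Khovanov-Lauda-Rouquier algebras}\label{SKLR}

\subsection{Notation and definition}
Let $({\tt c}_{jk})_{j,k\in I}$ be the Cartan matrix, so ${\tt c}_{jk}=2(\al_j,\al_k)/(\al_j,\al_j)$. Normalize the form so that the smallest of the numbers $d_j:=(\al_j,\al_j)/2$ is $1$. The largest is $d:=d_0$, and each $d_j$ is $1$ or $d$. The coefficient of $\al_0$ in $\de$ is $1$. Let $e$ be the height of $\de$, and $Q'_+:=\sum_{j\in I'}\Z_{\geq0}\al_j$.

We use the parameters of \cite{KM}: $Q_{jj}=0$, $Q_{jk}=1$ if ${\tt c}_{jk}=0$, and
\[
Q_{jk}(u,v)=\epsilon_{jk}(u^{-{\tt c}_{jk}}-v^{-{\tt c}_{kj}})\qquad\text{if }{\tt c}_{jk}<0,
\]
for signs with $\epsilon_{jk}\epsilon_{kj}=-1$. In type ${\tt A}_1^{(1)}$ one takes instead $Q_{01}=Q_{10}=-(u-v)^2$. In all cases $Q_{jk}(u,v)=Q_{kj}(v,u)$.

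The \emph{weight} of a word $\bj=j_1\dots j_m$ in the alphabet $I$ is $\al_{j_1}+\dots+\al_{j_m}$. For $\al$ of height $m$, the algebra $R_\al$ is generated by orthogonal idempotents $1_{\bj}$ with sum $1$, indexed by the words of weight $\al$, and by elements $y_1,\dots,y_m,\psi_1,\dots,\psi_{m-1}$. The $y_r$ commute with each other and with the $1_{\bj}$, and
\begin{gather}
\psi_r1_{\bj}=1_{s_r\bj}\psi_r,\qquad \psi_r\psi_k=\psi_k\psi_r\quad(|r-k|>1),\label{R1}\\
(y_k\psi_r-\psi_ry_{s_r(k)})1_{\bj}=\de_{j_r,j_{r+1}}(\de_{k,r+1}-\de_{k,r})1_{\bj},\qquad
\psi_r^21_{\bj}=Q_{j_rj_{r+1}}(y_r,y_{r+1})1_{\bj},\label{R2}\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_{\bj}
=\de_{j_r,j_{r+2}}\frac{Q_{j_rj_{r+1}}(y_r,y_{r+1})-Q_{j_rj_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}1_{\bj}.\label{R3}
\end{gather}
It is graded by $\deg y_r1_{\bj}=2d_{j_r}$ and $\deg\psi_r1_{\bj}=-(\al_{j_r},\al_{j_{r+1}})$. We write $R_\al(\Z)$, $R_\al(\C)$ and so on for other ground rings. The \emph{words} of a module $X$ are the $\bj$ with $1_{\bj}X\neq0$.

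\subsection{Basic representation theory}\label{SSFacts}
We quote five standard facts. All of them hold for every symmetrizable Cartan matrix.

\smallskip
(F1) \emph{Bases} \cite[Theorem 2.5, \S2.6]{KL1}, \cite[Theorem 3.7]{R}. Define $\psi_x$, for $x\in\Si_m$, by any choice of reduced expressions. The elements $\psi_xy_1^{k_1}\cdots y_m^{k_m}1_{\bj}$ form a basis of $R_\al$, also over $\Z$. A product of generators with at most $k$ factors $\psi_r$ involves only basis elements with $\ell(x)\leq k$. Consequently
\[
X_1\circ\dots\circ X_n=\bigoplus_x\psi_x\otimes(X_1\boxtimes\dots\boxtimes X_n),
\]
where $x$ runs over the \emph{shuffles}, that is, the shortest left coset representatives for the relevant Young subgroup. In the Mackey filtration of the restriction of $X^{\circ n}$ to $R_\al^{\otimes n}$, the layer belonging to a permutation of the $n$ factors is $X^{\boxtimes n}$, shifted in degree by a multiple of $(\al,\al)$.

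\smallskip
(F2) \emph{Nil-Hecke algebras} \cite[\S2.2]{KL1}. The algebra $R_{m\al_j}$ is a graded matrix algebra of size $m!$ over the symmetric polynomials. Its irreducible graded module has dimension $m!$ and one-dimensional top degree component.

\smallskip
(F3) \emph{Irreducible modules and duality} \cite[\S\S2.5, 3.2]{KL1}, \cite{KL2}, \cite[Theorem 2.2]{LV}. Irreducible graded modules are finite dimensional, absolutely irreducible, and defined over the prime field. Let $\circledast$ be the duality given by the anti-involution of $R_\al$ that fixes the generators. Up to shift, irreducible graded modules are self-dual, and $(X\circ Y)^\circledast\cong Y^\circledast\circ X^\circledast$ for finite dimensional graded $X,Y$.

\smallskip
(F4) \emph{Characters.} Let $\n$ be the positive part of the complex Kac-Moody algebra, with Chevalley generators $E_j$. For an irreducible graded $R_\al$-module $X$, the rule $E_{j_1}\cdots E_{j_m}\mapsto\dim1_{\bj}X$ defines a linear form $\chi_X$ on $U(\n)_\al$. As $X$ varies up to isomorphism and shift, these forms are linearly independent. This is the categorification theorem \cite[Theorem 1.1]{KL1}, \cite{KL2,R} at $q=1$, together with the Serre presentation of $\n$ \cite[Theorem 9.11]{Kac}.

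\smallskip
(F5) \emph{Intertwiners} \cite[\S1.3.1]{KKK}. Let $\varphi_r1_{\bj}$ be $(\psi_r(y_r-y_{r+1})+1)1_{\bj}$ if $j_r=j_{r+1}$, and $\psi_r1_{\bj}$ otherwise. For $\al$ of height $m$, let $\varphi\in R_{2\al}$ be the product of the $\varphi_r$ along a reduced expression of the permutation that interchanges two blocks of size $m$. For arbitrary $R_\al$-modules $X,Y$ there is a homomorphism
\[
{\tt R}_{X,Y}:X\circ Y\to Y\circ X,\qquad u\otimes u'\mapsto\varphi(u'\otimes u).
\]
These maps satisfy the Yang-Baxter equation, and
\[
\varphi^21_{\bj}=\prod_{p\leq m<q,\ j_p\neq j_q}Q_{j_pj_q}(y_p,y_q)1_{\bj}.
\]

\subsection{Words of color $i$}
A word of weight $n\de$ \emph{has color $i$} if it is a shuffle of $n$ words of weight $\de$, each beginning with $0$ and ending with $i$. A module has color $i$ if all its words do. By (F1) this property passes to induction products.

\begin{Lemma}\label{LPrefix}
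In such a shuffle, a prefix containing $k$ zeros has weight in $k\de-Q'_+$. If its weight is $k\de$ with $k>0$, then it is a shuffle of $k$ of the $n$ words, and so ends with $i$.
\end{Lemma}
\begin{proof}
Each of the $n$ words contains $0$ exactly once, as its first letter. So the prefix takes letters from exactly $k$ of them.
\end{proof}

\begin{Proposition}\label{PCount}
Up to isomorphism and shift, there are at most $p(n)$ irreducible graded $R_{n\de}$-modules of color $i$.
\end{Proposition}
\begin{proof}
Let $\n'_-\oplus\mathfrak h'\oplus\n'_+$ be the finite dimensional simple Lie algebra attached to $I'$, with generators $F_j,H_j,E_j$. The loop realization \cite[Chapter 7]{Kac} gives $\n=\n_>\oplus\n_0\oplus\n_<$, where
\[
\n_>=\n'_+\otimes\C[T],\qquad\n_0=\mathfrak h'\otimes T\C[T],\qquad\n_<=\n'_-\otimes T\C[T].
\]
Put $U=U(\n)$. By the PBW theorem, $U=\n_>U+U\n_<+U(\n_0)$, and $U(\n_0)$ is the polynomial algebra on the $H_jT^k$ with $j\in I'$ and $k>0$.

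Let $X$ be irreducible of color $i$, and extend $\chi_X$ by zero to the other weight spaces of $U$. By Lemma~\ref{LPrefix}, no word of $X$ has a prefix of weight $k\de+\be$ with $0\neq\be\in Q'_+$. Hence $\chi_X$ vanishes on $\n_>U$ and on $U\n_<$. For $j\in I'\setminus\{i\}$ it also vanishes on $UE_j$, and therefore on $U\cdot H_jT^k$, because
\[
H_jT^k=E_j\cdot F_jT^k-F_jT^k\cdot E_j.
\]
So $\chi_X$ is determined by its values on the monomials of weight $n\de$ in $H_iT,H_iT^2,\dots$. There are $p(n)$ of these, and (F4) applies.
\end{proof}

\section{Minuscule representations}\label{SMin}

\subsection{The unfolded diagram}
Let $\tilde I:=\{(j,\zeta)\in I\times\C\mid\zeta^{d/d_j}=1\}$. For $a=(j,\zeta)$ write $\bar a:=j$ and $\zeta_a:=\zeta$, and say that $a$ \emph{lies over} $j$. The unique vertex over $0$ is again called $0$. If $\bar a\neq\bar b$, put
\[
Q(a,b):=Q_{\bar a\bar b}(\zeta_a,\zeta_b)=Q(b,a),
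\]
and \emph{join} $a$ to $b$ when $Q(a,b)=0$. In symmetric types this gives back the Dynkin diagram; in type ${\tt A}_1^{(1)}$ we count the edge twice. In the other types it replaces the chain of short vertices by $d$ copies, attached to the same long vertices:
\[
{\tt B}_l^{(1)}\leadsto{\tt D}_{l+1}^{(1)},\qquad{\tt C}_l^{(1)}\leadsto{\tt A}_{2l-1}^{(1)},\qquad{\tt F}_4^{(1)}\leadsto{\tt E}_6^{(1)},\qquad{\tt G}_2^{(1)}\leadsto{\tt D}_4^{(1)}.
\]
Let $\al_a$ ($a\in\tilde I$) be the simple roots of the unfolded diagram, with $(\al_a,\al_a)=2$, and let $\tilde\de=\sum_a\ka_a\al_a$ be its null root. By \cite[Table Aff 1]{Kac}, $\ka_a$ depends only on $\bar a$, and $\sum_a\ka_a\al_{\bar a}=\de$.

Deleting $0$ leaves an irreducible simply-laced finite root system $\tilde\Phi$, with highest root $\tilde\de-\al_0$ of height $e-1$. Recall that for $\be\in\tilde\Phi$ and $a\neq0$, the sum $\be+\al_a$ is a root if and only if $(\al_a,\be)=-1$. Every positive root can be raised to the highest root by such steps.

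Let $\W$ be the set of sequences $\ba=(a_1,\dots,a_e)$ in $\tilde I$ such that $a_1=0$, $a_e=(i,1)$, and
\[
\be_r:=\al_{a_r}+\dots+\al_{a_e}\in\tilde\Phi\qquad(2\leq r\leq e).
\]
This set is non-empty. Since $\be_2$ must be the highest root, each $\ba\in\W$ contains each vertex $a$ exactly $\ka_a$ times. So $\bar\ba:=\bar a_1\dots\bar a_e$ is a word of weight $\de$ and color $i$.

\begin{Lemma}\label{LW}
Let $\ba\in\W$.
\begin{enumerate}
\item[{\rm (i)}] Entries at distance one or two are distinct.
\item[{\rm (ii)}] The first two entries are joined, and so are the last two.
\item[{\rm (iii)}] If $a_r$ and $a_{r+1}$ are not joined, then $s_r\ba\in\W$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $(\al_{a_r},\be_{r+1})=-1$ for $2\leq r<e$, and $(\al_{a_r},\be_r)\geq1$ for $2\leq r\leq e$. If $a_r=a_{r+1}$ or $a_r=a_{r+2}$, then $r\geq2$ and $(\al_{a_r},\be_{r+1})\geq0$, which is impossible. For (ii), note that $(\al_0,\al_{a_2})=-(\be_2,\al_{a_2})<0$ and $\be_e=\al_{a_e}$. In (iii) we thus have $2\leq r\leq e-2$, and $(\al_{a_r},\be_{r+2})=-1$ shows that the only new partial sum is a root.
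\end{proof}

\subsection{A seminormal module}
For $\bar a\neq\bar b$ choose a square root $P(a,b)=P(b,a)$ of $Q(a,b)$. On the complex vector space $V$ with basis $\{v_{\ba}\mid\ba\in\W\}$, set $1_{\bj}v_{\ba}=\de_{\bj,\bar\ba}v_{\ba}$, $y_rv_{\ba}=\zeta_{a_r}v_{\ba}$, and
\[
\psi_rv_{\ba}=\begin{cases}
P(a_r,a_{r+1})\,v_{s_r\ba}&\text{if }\bar a_r\neq\bar a_{r+1},\\[1mm]
(v_{s_r\ba}-v_{\ba})/(\zeta_{a_r}-\zeta_{a_{r+1}})&\text{if }\bar a_r=\bar a_{r+1}.
\end{cases}
\]
By Lemma~\ref{LW}, the denominators are non-zero, and a term with $s_r\ba\notin\W$ has coefficient zero and may be omitted.

\begin{Lemma}
These formulas make $V$ an ungraded $R_\de(\C)$-module.
\end{Lemma}
\begin{proof}
The relations other than \eqref{R3} follow at once from the formulas. For \eqref{R3}, let $a,b,c$ be the entries in positions $r,r+1,r+2$, which are distinct, and suppress the other entries. If $\bar a,\bar b,\bar c$ are distinct, both triple products send $v_{abc}$ to $P(a,b)P(a,c)P(b,c)v_{cba}$. If $\bar a=\bar b\neq\bar c$, both give $P(a,c)P(b,c)(v_{cba}-v_{cab})/(\zeta_a-\zeta_b)$, and the case $\bar a\neq\bar b=\bar c$ is symmetric. If $\bar a=\bar b=\bar c$, view $v_{abc}$ as evaluation of polynomials at $(\zeta_a,\zeta_b,\zeta_c)$. The two operators are then the transposes of divided difference operators, and so satisfy the braid relation. Finally, if $\bar a=\bar c\neq\bar b$, then
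\begin{align*}
(\zeta_a-\zeta_c)\,\psi_{r+1}\psi_r\psi_{r+1}v_{abc}&=P(a,b)P(b,c)v_{cba}-Q(c,b)v_{abc},\\
(\zeta_a-\zeta_c)\,\psi_r\psi_{r+1}\psi_rv_{abc}&=P(a,b)P(b,c)v_{cba}-Q(a,b)v_{abc},
\end{align*}
and subtracting gives \eqref{R3}.
\end{proof}

For the rest of the paper, fix any word $\bi=j_1^{m_1}\dots j_t^{m_t}$ of $V$, with all $m_k>0$, which is \emph{extremal}:
\begin{equation}\label{EExt}
\text{for no $k$ is $j_k^{m_k+1}j_{k+1}^{m_{k+1}}\dots j_t^{m_t}$ a suffix of a word of $V$.}
\end{equation}
Such a word is found by choosing its runs from right to left, each as long as possible. Note that $j_1=0$ and $m_1=1$.

\begin{Lemma}\label{LLifts}
$\dim1_{\bi}V=m_1!\cdots m_t!$.
\end{Lemma}
\begin{proof}
We show by descending induction on $k$ that exactly $m_k!\cdots m_t!$ suffixes of elements of $\W$ lie over $j_k^{m_k}\dots j_t^{m_t}$, and that they all have the same sum of simple roots. For $k=t$, Lemma~\ref{LW}(ii) gives $m_t=1$, and the only suffix is $(i,1)$.

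Let $1<k<t$, and let $\be$ be the common sum at stage $k+1$. The simple roots over $j_k$ are mutually orthogonal. So the sequences over $j_k$ that can be prepended are exactly the sequences of distinct elements of $\{a\mid\bar a=j_k,\ (\al_a,\be)=-1\}$. By \eqref{EExt} this set has $m_k$ elements, which gives the inductive step. For $k=1$ we simply prepend $0$.
\end{proof}

\subsection{Degeneration and base change}
Let $z$ have degree $1$. Make $V\otimes\C[z,z^{-1}]$ a graded $R_\de(\C)$-module by letting a homogeneous element $x$ act as $x\otimes z^{\deg x}$. Let $N=N_z$ be the $\C[z]$-span of the vectors $\psi_xv_{\ba}$ ($x\in\Si_e$, $\ba\in\W$) in this module. By (F1) it is a graded submodule. It is free of finite rank over $\C[z]$, and $N[z^{-1}]=V\otimes\C[z,z^{-1}]$. In particular, its fiber at any $z_0\neq0$ is $V$ twisted by an automorphism of $R_\de(\C)$.

\begin{Proposition}\label{PMin}
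Over every field $F$ there is an irreducible graded $R_\de$-module $L=L_F$ of color $i$, unique up to isomorphism and shift, and $\dim1_{\bj}L=\dim1_{\bj}V$ for all $\bj$. Moreover:
\begin{enumerate}
\item[{\rm (i)}] $N/zN=L_\C$, and $V$ is irreducible.
\item[{\rm (ii)}] The top degree component of $1_{\bi}L_\Q$ is spanned by one vector $v$. The lattice $L_\Z:=R_\de(\Z)v$ satisfies $L_\Z\otimes F=L_F$ for every $F$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Uniqueness is the case $n=1$ of Proposition~\ref{PCount}. Suppose that a graded module $X$, over any field, has word spaces of the same dimensions as $V$. By uniqueness, its composition factors agree up to shift. By (F2), the $\bi$-word space of each has dimension divisible by $m_1!\cdots m_t!$. So $X$ is irreducible by Lemma~\ref{LLifts}.

This applies to $N/zN$. A submodule $V'\subseteq V$ gives the graded submodule $N\cap(V'\otimes\C[z,z^{-1}])$ of $N$, whose image in $N/zN$ has dimension $\dim V'$. So $V$ is irreducible too.

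By (F3), $L_\C$ has a rational form $L_\Q$. By (F2) and its dimension, $1_{\bi}L_\Q$ is irreducible over $R_{m_1\al_{j_1}}\otimes\dots\otimes R_{m_t\al_{j_t}}$, and so has one-dimensional top component $\Q v$. The $y_r$ kill $v$. Hence $L_\Z$ is spanned by the vectors $\psi_xv$, and is a graded lattice in $L_\Q$. The first paragraph now applies to $L_\Z\otimes F$.
\end{proof}

\section{Imaginary Schur-Weyl duality}\label{SAction}

\subsection{Imaginary tensor space}
Let $\si_r\in R_{n\de}$ be the element $\psi_x$ for the permutation $x$ that interchanges the $r$th and $(r+1)$st blocks of size $e$. For $w\in\Si_n$ with a chosen reduced expression $s_{r_1}\cdots s_{r_k}$, put $\si_w:=\si_{r_1}\cdots\si_{r_k}$. This is a valid choice of $\psi_x$ for the block permutation $x$ given by $w$, a shuffle of length $ke^2$.

For $\nu=(n_1,\dots,n_h)\vDash n$, let $1_{\nu,\de}$ be the identity element of $R_{\nu,\de}:=R_{n_1\de}\otimes\dots\otimes R_{n_h\de}\subseteq R_{n\de}$, and put $M_\nu:=M_{n_1}\boxtimes\dots\boxtimes M_{n_h}\subseteq M_n$. If $X_1,\dots,X_n$ are $R_\de$-modules of color $i$, then (F1) and Lemma~\ref{LPrefix} give
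\begin{equation}\label{ERes}
1_{(1^n),\de}(X_1\circ\dots\circ X_n)=\bigoplus_{w\in\Si_n}\si_w\otimes(X_1\boxtimes\dots\boxtimes X_n).
\end{equation}

\begin{Lemma}\label{LBound}
$\End_{R_{n\de}}(M_n)$ is concentrated in degree zero and has dimension at most $n!$.
\end{Lemma}
\begin{proof}
By \eqref{ERes}, the Mackey filtration of $1_{(1^n),\de}M_n$ has $n!$ layers $L^{\boxtimes n}$. They are unshifted since $(\de,\de)=0$. Apply Frobenius reciprocity.
\end{proof}

\subsection{The normalized R-matrix}
Take two copies $N_z,N_{z'}$ of $N$. The maps ${\tt R}:={\tt R}_{N_z,N_{z'}}$ and ${\tt R}':={\tt R}_{N_{z'},N_z}$ are $\C[z,z']$-linear maps between free modules of the same finite rank. Put
\[
D:=z^{2d}-z'^{\,2d},\qquad\omega:=\sum_{a\in\tilde I}\ka_a^2.
\]

\begin{Lemma}\label{LScalars}
We have:
\begin{enumerate}
\item[{\rm (i)}] ${\tt R}(u\otimes u')\in(-D)^\omega\si_1(u'\otimes u)+N_{z'}\boxtimes N_z$ for $u\in N_z$ and $u'\in N_{z'}$;
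\item[{\rm (ii)}] ${\tt R}'{\tt R}=(-D^2)^\omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $x_a:=\zeta_az^{2d_{\bar a}}$ and $x'_a:=\zeta_az'^{\,2d_{\bar a}}$. Then $y_r$ acts on $v_{\ba}$ by $x_{a_r}$ in $N_z$ and by $x'_{a_r}$ in $N_{z'}$. For each $a$,
\begin{equation}\label{ENorm}
\prod_{b:\ \bar b=\bar a}(x_a-x'_b)=D.
\end{equation}

(i) Moving the dots to the right shows that $\varphi1_{\bj}$ equals $\si_1\prod(y_p-y_q)1_{\bj}$ modulo products with fewer than $e^2$ factors $\psi_r$. Here the product is over all $p\leq e<q$ with $j_p=j_q$. By (F1) and \eqref{ERes}, the shorter terms contribute an element of $N_{z'}\boxtimes N_z$. Every element of $\W$ contains $a$ exactly $\ka_a$ times, so the product acts on $N_{z'}\boxtimes N_z$ as the scalar $\prod_{\bar a=\bar b}(x'_a-x_b)^{\ka_a\ka_b}$. By \eqref{ENorm} with $z$ and $z'$ interchanged, this is $(-D)^\omega$.

(ii) In the same way, (F5) shows that ${\tt R}'{\tt R}$ is the scalar $\prod_{\bar a\neq\bar b}Q_{\bar a\bar b}(x_a,x'_b)^{\ka_a\ka_b}$. Fix $j\neq k$ in $I$, and let $m$ be the number of edges between the vertices over $j$ and those over $k$. Then
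\[
\prod_{\bar a=j,\ \bar b=k}Q_{jk}(x_a,x'_b)=\pm D^m.
\]
This is clear if ${\tt c}_{jk}=0$ and in type ${\tt A}_1^{(1)}$. Otherwise it follows from \eqref{ENorm} when $d_j=d_k$, and each of the $d$ factors is $\pm D$ when $d_j\neq d_k$. The pair $(k,j)$ gives the same expression with $z$ and $z'$ interchanged, so the two pairs together give $(-D^2)^m$. Hence ${\tt R}'{\tt R}$ is $-D^2$ raised to the power $\sum\ka_a\ka_b$, summed over all edges $\{a,b\}$. This sum equals $\omega$ because $(\tilde\de,\tilde\de)=0$.
\end{proof}

Thus $\rho:=(-D)^{-\omega}{\tt R}$ and $\rho':=D^{-\omega}{\tt R}'$ are mutually inverse matrices over $\C[z,z',D^{-1}]$, and interchanging $z$ and $z'$ turns one into the other. By Lemma~\ref{LScalars}(i), each has a matrix entry equal to $1$ in the bases given by (F1).

\begin{Proposition}\label{PRegular}
The entries of $\rho$ and $\rho'$ lie in $\C[z,z']$.
\end{Proposition}
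\begin{proof}
Suppose $\rho$ has a pole of order $k>0$ along a linear factor $f$ of $D$. Choose a point $x\neq(0,0)$ on the line $f=0$ at which $f^k\rho$ is non-zero. Both coordinates of $x$ are non-zero, so the fibers $V_1$ of $N_z$ and $V_2$ of $N_{z'}$ at $x$ are irreducible, by Proposition~\ref{PMin}(i).

The value of $f^k\rho$ at $x$ is a non-zero homomorphism $V_1\circ V_2\to V_2\circ V_1$. The coefficient of $\si_1$ in Lemma~\ref{LScalars}(i) has become $f(x)^k=0$, so this homomorphism maps $V_1\boxtimes V_2$ into $V_2\boxtimes V_1$. It is therefore induced from a non-zero map between irreducible $R_\de\otimes R_\de$-modules, and is invertible. It follows that $\rho'=f^k(f^k\rho)^{-1}$ is regular at $x$ and vanishes there. This is absurd, since $\rho'$ has an entry equal to $1$.
\end{proof}

\subsection{Action of $\Si_n$}

\begin{Theorem}\label{TEnd}
Over any field $F$ there is an endomorphism $\tau$ of $M_2$ such that letting $s_r$ act by $\tau$ on the factors $r,r+1$ of $M_n$ gives an isomorphism $F\Si_n\cong\End_{R_{n\de}}(M_n)$, concentrated in degree zero.
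\end{Theorem}
\begin{proof}
First let $F=\C$, and let $\tau$ be the common value of $\rho$ and $\rho'$ at $z=z'=0$. Then $\tau^2=1$. The Yang-Baxter equation for three copies of $N$ survives normalization, since its two sides are divided by the same three scalars. Setting the three parameters to zero gives the braid relation. Endomorphisms acting on disjoint factors commute, so $\Si_n$ acts on $M_n$.

By Lemma~\ref{LBound}, $\tau$ has degree zero. Lemma~\ref{LScalars}(i) and the choice of $v$ then give
\[
\tau(v\otimes v)=(\si_1+c)(v\otimes v)\qquad\text{for some }c\in\C.
\]
Hence $\tau-c$ preserves the lattice $L_\Z\circ L_\Z=R_{2\de}(\Z)(v\otimes v)$. It is not a scalar, so its minimal polynomial is $(X+c)^2-1$. This polynomial must have integer coefficients, which forces $c\in\Z$. Thus $\Si_n$ preserves $L_\Z^{\circ n}$, and so acts on $M_n=L_\Z^{\circ n}\otimes F$ for every $F$.

For $w=s_{r_1}\cdots s_{r_k}$ reduced, we have $v^{\otimes n}w=(\si_{r_1}+c)\cdots(\si_{r_k}+c)v^{\otimes n}$. By (F1), this is $\si_wv^{\otimes n}$ plus terms belonging to shorter shuffles. So the elements of $\Si_n$ act by linearly independent endomorphisms, and Lemma~\ref{LBound} finishes the proof.
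\end{proof}

\begin{Corollary}\label{CRes}
For $\nu\vDash n$, the action map $M_\nu\otimes_{F\Si_\nu}F\Si_n\to1_{\nu,\de}M_n$ is an isomorphism of $(R_{\nu,\de},F\Si_n)$-bimodules.
\end{Corollary}
\begin{proof}
The elements of $\Si_n$ give $n!$ linearly independent maps from the absolutely irreducible module $L^{\boxtimes n}$ to the module $1_{(1^n),\de}M_n$ of length $n!$. This settles the case $\nu=(1^n)$.

In general, by Lemma~\ref{LPrefix}, the shuffles contributing to $1_{\nu,\de}M_n$ are those that put each block of size $e$ inside one of the consecutive intervals of lengths $en_1,\dots,en_h$. Such a shuffle factors uniquely, with lengths adding, as one of $[\Si_n:\Si_\nu]$ block permutations followed by a shuffle within the intervals. So the two sides have the same dimension, and $1_{\nu,\de}M_n=R_{\nu,\de}1_{(1^n),\de}M_n$. Surjectivity now follows from the first case.
\end{proof}

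\section{Imaginary Howe duality}\label{SHowe}

\subsection{Gelfand-Graev idempotents}\label{SSGG}
Following \cite{KM}, consider the word $\bg^{(n)}:=j_1^{nm_1}\dots j_t^{nm_t}$. By (F2), the algebra $R_{nm_1\al_{j_1}}\otimes\dots\otimes R_{nm_t\al_{j_t}}\subseteq R_{n\de}$ is a matrix algebra of size $\prod_k(nm_k)!$ with identity element $1_{\bg^{(n)}}$. Let $\ga_n$ be a homogeneous diagonal matrix unit in it. For $\nu=(n_1,\dots,n_h)\vDash n$, put
\[
\bg^\nu:=\bg^{(n_1)}\dots\bg^{(n_h)},\qquad\ga_\nu:=\ga_{n_1}\otimes\dots\otimes\ga_{n_h}.
\]
Then $\ga_\nu$ and $1_{\bg^\nu}$ generate the same ideal of $R_{\nu,\de}$. The runs of zeros in $\bg^\nu$ have lengths $n_1,\dots,n_h$, so the words $\bg^\nu$ are distinct and the idempotents $\ga_\nu$ are orthogonal.

\begin{Lemma}\label{LGG}
The space $\ga_nM_n$ is spanned by one non-zero vector $u_n$. For every $\nu\vDash n$ we have $u_n\in R_{n\de}u_\nu$, where $u_\nu:=u_{n_1}\otimes\dots\otimes u_{n_h}\in M_\nu$.
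\end{Lemma}
\begin{proof}
Suppose $\bg^{(n)}$ is a shuffle of $n$ words of $L$. By \eqref{EExt}, each of them supplies at most $m_t$ letters to the last run, hence exactly $m_t$. Continuing leftwards, we find that each supplies exactly $m_k$ letters to the $k$th run, and equals $\bi$. There are $\prod_k(nm_k)!/(m_k!)^n$ such shuffles. Since $\dim1_{\bi}L=\prod_km_k!$, we get $\dim1_{\bg^{(n)}}M_n=\prod_k(nm_k)!$, and so $\dim\ga_nM_n=1$.

Each of these shuffles can be performed in two stages, with lengths adding. First shuffle the groups of $n_1,\dots,n_h$ copies of $\bi$ to obtain $\bg^\nu$, and then shuffle the $h$ resulting words. By (F1),
\[
1_{\bg^{(n)}}M_n\subseteq R_{n\de}1_{\bg^\nu}M_\nu=R_{n\de}\ga_\nu M_\nu=R_{n\de}u_\nu.\qedhere
\]
\end{proof}

The group $\Si_n$ preserves the line $\ga_nM_n$. Replacing $\tau$ by $-\tau$ if necessary, we assume from now on that $u_2s_1=-u_2$.

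\begin{Remark}
This is the convention of \cite{KM}, for the extremal word chosen there. Indeed, the generator of \cite{KM} is an involution of the form $\pm\tau+c'$, which forces $c'=0$, and it acts on $u_2$ by $-1$.
\end{Remark}

Lemma~\ref{LGG} with $\nu=(2,1,\dots,1)$ gives $u_ns_1=-u_n$, so $\ga_nM_n$ is the sign representation. Multiplying the isomorphism of Corollary~\ref{CRes} by $\ga_\nu$, we obtain
\begin{equation}\label{EPerm}
\ga_\nu M_n=u_\nu F\Si_n\cong\SPer^\nu\qquad(\nu\vDash n).
\end{equation}

\subsection{The double centralizer property}

\begin{Proposition}\label{PFull}
For $\la,\mu\vDash n$ we have $\ga_\mu\ImS_n\ga_\la=\Hom_{F\Si_n}(\ga_\la M_n,\ga_\mu M_n)$.
\end{Proposition}
\begin{proof}
Using \eqref{EPerm}, call a homomorphism $\SPer^\la\to\SPer^\mu$ \emph{realized} if it is the action of an element of $\ga_\mu R_{n\de}\ga_\la$. Realized maps include the identities, and are closed under linear combinations and composition. If $x$ realizes $f$ and $x'$ realizes $f'$, then $x\otimes x'$ realizes $f\times f'$, as one sees on the generator $u_\la\otimes u_{\la'}$. So by Lemma~\ref{LGen} it suffices to show, for $\nu=(a,b)\vDash n$, that
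\[
\ga_n\ImS_n\ga_\nu\neq0\qquad\text{and}\qquad\ga_\nu\ImS_n\ga_n\neq0.
\]
The first holds by Lemma~\ref{LGG}, and gives $1_{\bg^{(n)}}\ImS_n1_{\bg^\nu}\neq0$. By (F3), $M_n$ is self-dual up to shift, so the anti-involution of $R_{n\de}$ descends to $\ImS_n$. Hence $1_{\bg^\nu}\ImS_n1_{\bg^{(n)}}\neq0$. The second follows, since $1_{\bg^\nu}$ and $1_{\bg^{(n)}}$ lie in the ideals generated by $\ga_\nu$ and $\ga_n$ respectively.
\end{proof}

\begin{Theorem}\label{TDouble}
Let $\ga:=\sum_{\nu\vDash n}\ga_\nu$. Then $\ImS_n\ga\ImS_n=\ImS_n$ and $\End_{F\Si_n}(M_n)=\ImS_n$.
\end{Theorem}
\begin{proof}
Put $B:=\End_{F\Si_n}(M_n)\supseteq\ImS_n$. By Proposition~\ref{PFull} and \eqref{EPerm},
\[
\ga\ImS_n\ga=\ga B\ga\cong\End_{F\Si_n}\Big(\bigoplus_{\nu\vDash n}\SPer^\nu\Big).
\]
This algebra is Morita equivalent to $S_{n,n}$, so it has $p(n)$ irreducible modules. These correspond bijectively to the irreducible $\ImS_n$-modules not killed by $\ga$. On the other hand, every irreducible $\ImS_n$-module is a composition factor of the faithful module $M_n$, so there are at most $p(n)$ of them by Proposition~\ref{PCount}. Hence $\ga$ kills none of them, and $1\in\ImS_n\ga\ImS_n$. Consequently
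\[
B=\ImS_n\ga B\ga\ImS_n=\ImS_n\ga\ImS_n\ga\ImS_n=\ImS_n.\qedhere
\]
\end{proof}

\subsection{The projective generator}\label{SSProj}
It remains to prove Theorem 1(i) and Theorem 2. Frobenius reciprocity, \eqref{EPerm} and Theorem~\ref{TDouble} give isomorphisms of left $\ImS_n$-modules
\[
Z^\nu\cong\Hom_{F\Si_n}(\SPer^\nu,M_n)\cong\Hom_{F\Si_n}(\ga_\nu M_n,M_n)=\ImS_n\ga_\nu.
\]
The inverse of the composite is the homogeneous map $x\mapsto xu_\nu$. So every $Z^\nu$ is projective, and in particular so is $M_n=Z^{(1^n)}$. If $h\geq n$, every $\nu\vDash n$ comes from an element of $X(h,n)$, and $Z$ is a generator because $\ImS_n\ga\ImS_n=\ImS_n$. This proves Theorems 1(i) and 2(i).

Next, the $\ImS_n$-homomorphisms $\ImS_n\ga_\la\to\ImS_n\ga_\mu$ are the right multiplications by elements of $\ga_\la\ImS_n\ga_\mu$. By Proposition~\ref{PFull}, this says that each homomorphism $Z^\la\to Z^\mu$ is precomposition with a unique $F\Si_n$-homomorphism $\SPer^\mu\to\SPer^\la$. Such a map is right multiplication in $M_n$ by an element of $F\Si_n$, and so has degree zero. Summing over $\la,\mu\in X(h,n)$, we get
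\[
\End_{\ImS_n}(Z)\cong\End_{F\Si_n}\Big(\bigoplus_{\nu\in X(h,n)}\SPer^\nu\Big)\cong S_{h,n},
\]
which is Theorem 2(ii). Finally, Theorem 2(iii) is Morita's theorem for the projective generator $Z$.\qed

\end{document}
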